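\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cA{\mathcal A}
\newcommand\cY{\mathcal Y}
\newcommand\coP{\overline{P_3}}
\newcommand\pad[1]{\langle #1\rangle}
\DeclareMathOperator{\wpn}{wpn}
\DeclareMathOperator{\wt}{wt}

\title{Typical $H$-free graphs when $H$ has girth at least five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reed and Yuditsky showed that if $H$ is a tree, then almost every graph with no induced copy of $H$ has a vertex partition certifying this. We prove the same for every graph $H$ of girth at least five, and we describe the partition. The bound on the girth is best possible, as the statement fails for a path with one chord. We also construct a graph $H$ for which almost every $H$-free graph on $n$ vertices has no such partition even after the deletion of any $n^{c}$ vertices, for some $c>0$.
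\end{abstract}

\section{Overview}

A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. Let $\cF_n$ be the set of $H$-free graphs on $[n]$. A property holds for \emph{almost every} $H$-free graph if the proportion of $\cF_n$ having it tends to one. Reed and Yuditsky \cite{RY} proved that when $H$ is a tree, almost every $H$-free graph has a vertex partition which by itself shows that the graph is $H$-free. We extend this to all graphs with no cycle of length three or four.

An example shows what such a partition looks like. We write $+$ for disjoint union and $S_k$ for the stable set of size $k$, and we call the complement of a graph of maximum degree at most one a \emph{co-matching}. In $H=P_4+K_2$, no four vertices induce a complete multipartite graph, and deleting an induced $P_3$ always leaves a $\coP$. So a graph made from a complete multipartite graph and a co-matching is $H$-free, whichever edges run between the two. We will see that almost every $H$-free graph has this form. This structure is not typical for any tree.

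Let $h=|V(H)|$. A sequence of graphs $(J_1,\dots,J_k)$ \emph{covers} $H$ if $V(H)$ can be partitioned into possibly empty sets $Y_1,\dots,Y_k$ such that each $H[Y_i]$ is isomorphic to an induced subgraph of $J_i$. The \emph{witnessing partition number} $w=\wpn(H)$ is the greatest length of a sequence of graphs, each $K_h$ or $S_h$, which does not cover $H$.

\begin{definition}
A partition $X_1,\dots,X_w$ of $V(G)$ is \emph{witnessing} if $(G[X_1],\dots,G[X_w])$ does not cover $H$. It is \emph{certifying} if there are hereditary families $\cG_i\ni G[X_i]$, each containing arbitrarily large graphs, such that no sequence in $\cG_1\times\dots\times\cG_w$ covers $H$.
\end{definition}

By Ramsey's Theorem each $\cG_i$ contains all cliques or all stable sets. A witnessing partition whose parts have size at least $4^h$ is certifying: take $\cG_i$ to consist of the graphs whose induced subgraphs on at most $h$ vertices all occur in $G[X_i]$. These are the partitions considered in \cite{RY}. There is nothing to prove when $w\le1$.

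Our main result is the following. Forests are regarded as having infinite girth.

\begin{theorem}\label{main}
If $H$ has girth at least five and $\wpn(H)\ge2$, then almost every $H$-free graph has a certifying partition.
\end{theorem}

Theorem \ref{table} below describes the partition and gives the growth rate of $|\cF_n|$. Our second result shows that five cannot be replaced by four, even for connected bipartite graphs with a single cycle.

\begin{theorem}\label{chord}
Let $k\ge6$, and let $H$ be the path $1,2,\dots,2k$ together with an edge joining $1$ and $4$. The proportion of graphs in $\cF_n$ which have a certifying partition is at most $(8/9)^{n/(k-1)}n^{O(1)}$.
\end{theorem}

Reed \cite{R} proved that for every $H$ a certifying partition typically exists once $n^{1-\rho}$ vertices are deleted, where $\rho=\rho(H)>0$. He asked for which $H$ no deletion is needed, and whether the bound can be improved in general. Theorem \ref{main} answers the first question for girth at least five. Our third result shows that a general bound must be polynomial in $n$.

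\begin{theorem}\label{poly}
There are a graph $H$ and a constant $c>0$ such that, for almost every $G\in\cF_n$, no graph obtained from $G$ by deleting at most $n^c$ vertices has a certifying partition.
\end{theorem}

The conclusion of Theorem \ref{main} was conjectured for all $H$ by Reed and Scott (see \cite{NY2}). It was known for cliques \cite{EKR,KPR}, cycles \cite{PS91,PSBerge,BB,KKOT,R}, the critical graphs of Balogh and Butterfield \cite{BB}, trees \cite{RY}, and the complements of these. Norin and Yuditsky \cite{NY2} disproved the conjecture with a random construction, for which deleting a bounded number of vertices is enough. Their general structure theorem \cite{NY1} has a hypothesis which fails for the graphs we call linked below, and these graphs take up most of our proof.

We quote two cases of Theorem \ref{main}. Almost every $C_5$-free graph, or its complement, splits into a clique and a disjoint union of cliques \cite{PSBerge}. Almost every $C_6$-free graph splits into a stable set and the complement of a graph of girth at least five \cite[Theorem 1]{R}. These partitions are certifying. We prove all other cases, without using the theorem for trees.

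Several of our tools come from earlier work. Approximating all neighbourhoods by boundedly many goes back to Alon, Balogh, Bollob\'as and Morris \cite{ABBM}. Deleting a maximal family of dangerous sets, and much of our terminology, follow \cite{R,RY}. The edge-disjoint transversals in Lemma \ref{random} are used in \cite{BB}. The idea of avoiding $H$ by prescribing the edges among exceptional vertices, which we use for Theorem \ref{poly}, is from \cite{NY2}. The main new step for Theorem \ref{main} is to attach to each part an exponent, read from its cotree, and to show that two parts which are close to cliques cannot both have a large exponent. This lets us find the typical structure without listing the possible parts.

Section \ref{taxonomy} classifies the graphs of girth at least five and states the strengthening of Theorem \ref{main}. Section \ref{approx} gives an approximate version valid for every $H$. Section \ref{proof} completes the proof, and Section \ref{small} proves Theorems \ref{chord} and \ref{poly}. We do not determine which graphs of girth three or four satisfy the conclusion of Theorem \ref{main}, nor whether boundedly many deletions suffice for every triangle-free $H$.

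Logarithms have base two. A set is \emph{homogeneous} if it is a clique or is stable, and a \emph{co-component} is a component of the complement. Copies of graphs are always induced. We put
\[
\ell=\frac nw,\qquad E=\Bigl(1-\frac1w\Bigr)\frac{n^2}{2}.
\]
A partition $X_1,\dots,X_w$ of $[n]$ has $E-\frac12\sum_i(|X_i|-\ell)^2$ pairs with ends in different parts. In particular $|\cF_n|\ge2^{E-w}$.

\section{Typical Structure and Growth Rate of the $H$-free Graphs}\label{taxonomy}

In this section and in Section \ref{proof}, $H$ has girth at least five, $w\ge2$, and $H\notin\{C_5,C_6\}$.

\subsection{Partitioning Graphs of Girth at Least Five}

As $H$ has no triangle, $K_2$ can stand for any larger clique in a covering. We write $\pad{J_1,\dots,J_k}$ for the sequence of length $w$ obtained by appending copies of $K_2$. The order of a sequence is immaterial.

\begin{observation}\label{recolour}
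If a sequence containing $S_h$ covers a triangle-free graph on $h$ vertices, then it still does so after any $K_2$ is replaced by $S_h$.
\end{observation}

\begin{proof}
If $S$ is stable and $xy$ is an edge, then $\{x\}\cup(S\cap N(y))$ and $\{y\}\cup(S\setminus N(y))$ are stable.
\end{proof}

Fix a maximum matching $M$ of $H$, and let $d$ be the number of vertices it misses. A \emph{link} is an edge of $H$ joining two edges of $M$. Two linked edges induce a $P_4$. We call $H$ \emph{linked} if $d=0$ and there is a link, that is, if $H$ has a perfect matching and is not $1$-regular.

\begin{claim}
We have $w=|M|+d-1$, unless $H$ is $1$-regular, in which case $w=|M|$.
\end{claim}

\begin{proof}
The least number of cliques covering $H$ is $|M|+d$. If $H$ is $1$-regular, a stable set and $|M|-1$ cliques do not cover it. Otherwise a stable set and $|M|+d-1$ cliques do: the stable set consists of the unmatched vertices or, if there are none, of the ends of a $P_4$ formed by two linked edges. Now apply Observation \ref{recolour}.
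\end{proof}

\begin{claim}\label{unlinked}
If $H$ is not linked, then $\pad{\coP}$ covers $H$, and so does one of $\pad{S_h}$ and $\pad{S_h,S_2}$.
\end{claim}

\begin{proof}
If $d\ge2$, put two unmatched vertices in the $\coP$, or all of them in the $S_h$. If $H$ is $1$-regular, then $\pad{K_2}$ covers it, and two edges of $M$ split into two stable pairs.

Let $d=1$. We show that $M$ can be chosen so that the unmatched vertex $u$ has no neighbour in some $f\in M$. If not, write $M=\{a_ib_i\}$ with $u$ adjacent to every $a_i$. Exchanging $a_ib_i$ for $ua_i$ shows that $b_i$ has a neighbour in $a_jb_j$ for all $j\ne i$. This must be $b_j$, as $H$ has no $4$-cycle. So the $b_i$ form a clique, $w=2$, and $H=C_5$, a contradiction. Now $f$ and $u$ induce a $\coP$. Together with another edge of $M$ they induce a forest on five vertices, which $(S_h,S_2)$ covers.
\end{proof}

Let $C_5^+$ be a $5$-cycle with a pendant edge.

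\begin{claim}\label{linked}
Let $H$ be linked.
\begin{itemize}
\item[(a)] Some three edges of $M$ induce a graph $H_6$ with edges $12,23,34,56$ and, in addition, either nothing, or $35$, or $45$, or $45$ and $26$.
\item[(b)] $H$ is covered by $\pad{P_4}$, and by $\pad{\coP,R}$ for each $R\in\{P_3,\coP,S_3\}$.
\item[(c)] If $w\ge3$ then $\pad{S_h,P_3,S_2}$ covers $H$.
\item[(d)] If $H\ne C_5^+$ then $\pad{S_h,S_3}$ covers $H$.
\end{itemize}
\end{claim}

\begin{proof}
(a) Three edges of $M$ which span a link induce one of the four listed graphs or $C_6$. If they induce $C_6$, then $M$ has a fourth edge $f$. If $f$ is not linked to all three, we find three edges spanning one or two links. If it is, then one end of $f$ meets two of these links, and the three edges involved do not induce $C_6$.

(b) The set $1234$ induces $P_4$. In the first two graphs of (a), the sets $123$, $346$, $145$ induce $P_3$, $\coP$, $S_3$ respectively. In the last two, $234$, $346$, $136$ do so. In each case the other three vertices induce $\coP$.

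(c) Take two linked edges inducing a path $xyzt$, and two further edges $f,f'$ of $M$. The sets $f\cup f'\cup\{x\}$ and $f\cup f'\cup\{t\}$ cannot both induce $5$-cycles, since then $x$ and $t$ have two common neighbours. So we may assume the second induces a forest. Cover it by $(S_h,S_2)$, and cover $xyz$ by $P_3$.

(d) It suffices to find six vertices inducing a bipartite graph whose deletion leaves a graph with a perfect matching. So we may assume that every three edges of $M$ induce $C_5^+$, and that $w\ge3$. Four edges of $M$ then induce a graph with eight vertices and ten edges. No vertex of it meets three links, since the partners of the three vertices linked to it would form a triangle. Hence it has four vertices of degree three and four of degree two, and some two of the former are adjacent. Deleting these two leaves six vertices, five edges and no isolated vertex. This graph has no $5$-cycle, so it is bipartite.
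\end{proof}

Combining these claims with Observation \ref{recolour} gives:

\begin{corollary}\label{context}
Let $R_2,\dots,R_w\in\{K_2,S_h\}$. Then $(P_4,R_2,\dots,R_w)$ covers $H$. So does $(\coP,R_2,\dots,R_w)$, unless $H$ is linked and every $R_i$ is $K_2$.
\end{corollary}

\subsection{Characterizing the Typical Partitions}

The \emph{shapes} are $S_h$ and the stars $K_{1,1}=K_2$, $K_{1,2}=P_3,\dots,K_{1,h}$. Each has a \emph{class} and a \emph{weight}.
\begin{itemize}
\item The class of $S_h$ consists of the stable sets, and its weight is $0$.
\item For $k<h$, the class of $K_{1,k}$ consists of the complete multipartite graphs whose co-components have size at most $k$, and its weight is $1-1/k$.
\item The class of $K_{1,h}$ consists of all complete multipartite graphs, including stable sets, and its weight is $1$.
\end{itemize}
The class of a shape $R$ has $m^{(\wt(R)+o(1))m}$ members on $[m]$. A complete multipartite graph of girth at least five is a star or a stable set. So every induced subgraph of $H$ in the class of $R$ is an induced subgraph of $R$.

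A \emph{profile} is a sequence of $w$ shapes which does not cover $H$, and its weight is the sum of their weights. A partition whose parts lie in the classes of a profile is witnessing. Let $\beta$ be the greatest weight of a profile, except that we put $\beta=1$ if $H$ is linked and this number is less than $1$. A profile of weight $\beta$ is \emph{optimal}.

In Section \ref{proof} we prove the following, which implies Theorem \ref{main}.

\begin{theorem}\label{strong}
There is an $\eta>0$ such that almost every $G\in\cF_n$ has a witnessing partition into $P_4$-free parts of size $\ell+O(n^{1-\eta})$ for which either
\begin{itemize}
\item[(I)] $H$ is linked, $\beta=1$, and all parts but one are cliques, or
\item[(II)] the parts lie in the classes of an optimal profile.
\end{itemize}
\end{theorem}

We now make this explicit. Call $H$ \emph{spiked} if it arises from a graph $H_0$ by attaching a pendant vertex $v'$ to every vertex $v$. A graph on four vertices is \emph{removable} if $H$ has a copy of it whose deletion leaves a graph with a perfect matching.

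\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|p{4.1cm}|c|p{2.5cm}|p{5.2cm}|}
\hline
&$H$&$\beta$&profiles&typical parts\\ \hline
1&$wK_2+K_1$&$w/2$&$(P_3,\dots,P_3)$&$w$ co-matchings\\ \hline
2&a linked graph plus an isolated vertex&$1/2$&$\pad{P_3}$&a co-matching and cliques\\ \hline
3&any other graph which is not linked&$0$&$\pad{K_2}$, $\pad{S_h}$&cliques and at most one stable set\\ \hline
4&$P_4+K_2$&$3/2$&$(K_{1,h},P_3)$&a complete multipartite graph and a co-matching\\ \hline
5&any other linked spiked graph with no two disjoint edges in $H_0$&$w/2$&$(P_3,\dots,P_3)$&$w$ co-matchings\\ \hline
6&spiked, with two disjoint edges in $H_0$&$1$&$\pad{P_3,P_3}$&two co-matchings and cliques\\ \hline
7&linked, not spiked&$1$&$(K_{1,h},S_h)$, only if $H=C_5^+$&cliques and one graph with no removable induced subgraph; or, if $H=C_5^+$, a stable set and a complete multipartite graph\\ \hline
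\end{tabular}
\end{center}

\begin{lemma}\label{profiles}
The value of $\beta$ is as in the table, and every optimal profile other than $\pad{K_{1,h}}$ is listed there.
\end{lemma}

\begin{proof}
Call a shape \emph{large} if it contains $S_3$. Consider first a profile containing $S_h$, and recall Observation \ref{recolour}. If $H$ is not linked, the profile is $\pad{S_h}$ by Claim \ref{unlinked}. If $H$ is linked and $H\ne C_5^+$, then by Claim \ref{linked}(c) and (d) it has no other large entry and at most one $P_3$, so it is not optimal. If $H=C_5^+$ it can be optimal only if it is $(K_{1,h},S_h)$. From now on we consider profiles made of stars.

In row 1, $(P_3,\dots,P_3)$ is a profile since $H$ has $2w+1$ vertices and no $P_3$. As $\pad{S_3,S_2}$ covers $H$, a profile with a large entry has all other entries $K_2$.

In row 2, let $u$ be the isolated vertex and let two edges of $M$ induce the path $xyzt$. The sets $\{x,t,u\},\{y,z\}$ show that $\pad{S_3}$ covers $H$, and $\{x,y,z\},\{t,u\}$ show that $\pad{P_3,S_2}$ does. But $\pad{P_3}$ does not, since $H$ has $2w+1$ vertices and one is isolated.

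In row 3, $\pad{P_3}$ covers $H$. This is clear unless $d=1$, and then the unmatched vertex has a neighbour.

In row 7, both ends of some edge of $M$ have degree at least two. So three edges of $M$ lie on a path with six vertices, and $\pad{P_3,P_3}$ covers $H$. Hence at most one entry of a profile differs from $K_2$.

Now let $H$ be spiked. Every $P_3$ in $H$ contains an edge of $H_0$ and at most one of the $w+1$ pendant vertices. As $h=2w+2$, it follows that $\pad{P_3,P_3}$ is a profile, and that $(P_3,\dots,P_3)$ is one in rows 4 and 5.

In row 6, let $ab$ and $xy$ be disjoint edges of $H_0$. The sets $a'ab$, $x'xy$, $\{b',y'\}$ show that $\pad{P_3,P_3,S_2}$ covers $H$. The sets $a'ab$, $\{b',x',y'\}$, $xy$ show that $\pad{P_3,S_3}$ does. This settles row 6. If $H_0$ contains a path $abc$, then $abc$ and $\{a',b',c'\}$ again show that $\pad{P_3,S_3}$ covers $H$, which settles row 5 for such $H$.

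There remains $H=P_4+(w-1)K_2$. It is covered by $\pad{S_3,S_3}$, so a profile has at most one large entry. If $w=2$, we saw in the Overview that $(K_{1,h},P_3)$ is a profile. If $w\ge3$, then $\pad{S_3,P_3,S_2}$ and $\pad{S_4,S_2}$ cover $H$, so a profile with a large entry has weight less than $3/2$.
\end{proof}

\begin{claim}\label{special}
Suppose $H$ is linked and $\pad{P_3,P_3}$ is an optimal profile. Then $V(H)$ can be partitioned into a vertex $u$, a $P_3$, an $S_2$ and $w-2$ edges, so that $u$ has no neighbour in the $S_2$ or among the ends of the $P_3$.
\end{claim}

\begin{proof}
By Lemma \ref{profiles}, $H$ is spiked and $H_0$ has at least two edges. If $H_0$ contains a path $abc$, use $b'$, $abc$ and $\{a',c'\}$. If it has disjoint edges $ab$ and $xy$, use $y'$, $a'ab$, $\{b',x'\}$ and the edge $xy$. Complete the partition with edges of $M$.
\end{proof}

\subsection{Growth Rate}

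\begin{lemma}\label{lower}
We have $|\cF_n|\ge2^En^{(\beta-o(1))\ell}$.
\end{lemma}

\begin{proof}
Fix a partition of $[n]$ into $w$ parts whose sizes differ by at most one, and choose the edges between parts freely. If there is an optimal profile, fill the parts from its classes. Otherwise $H$ is linked and $\beta=1$. Then make one part the complement of a disjoint union of stars, which can be done in $n^{(1-o(1))\ell}$ ways, and make the others cliques. Any four vertices of the first part span a triangle or a $4$-cycle. As $h=2w+2$, the resulting graph is $H$-free.
\end{proof}

\begin{theorem}\label{table}
Almost every $H$-free graph has a witnessing partition into parts of size $(1+o(1))\ell$ as described in the last column of the table, and
\[
|\cF_n|=2^{(1-1/w)n^2/2}\,n^{(\beta+o(1))n/w}.
\]
\end{theorem}

\begin{proof}[Proof, given Theorem \ref{strong}]
There are at most $2^{O(m)}m!$ graphs on $[m]$ with no $P_4$ (see Lemma \ref{cograph}). So the formula follows from Theorem \ref{strong} and Lemma \ref{lower}.

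For the structure, Lemma \ref{profiles} leaves one thing to check. When $\beta=1$ in rows 1, 5 and 6, we must rule out a partition into cliques and one further graph $F$. In row 1, $F$ is complete multipartite. In rows 5 and 6, $H_6$ is one of the first two graphs of Claim \ref{linked}(a), so $P_4$, $2K_2$ and $K_2+S_2$ are removable and do not occur in $F$. In all cases, then, each co-component of $F$ is the disjoint union of a vertex and a possibly empty complete multipartite graph. The exponential generating function of such graphs is dominated coefficientwise by the entire function $\exp(x\exp(e^x-1))$. So there are $2^{-\omega(m)}m!$ of them on $[m]$, and these partitions account for $2^{E-\omega(n)}n^\ell$ graphs. The profile $\pad{P_3,P_3}$ yields $2^{E-O(n)}n^\ell$.
\end{proof}

Row 3 can also be obtained from \cite{BB}. For trees, rows 3, 5, 6 and 7 are the structures found in \cite{RY}.

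\section{An Approximation to Theorem \ref{main}}\label{approx}

In this section $H$ is any graph with $w\ge2$. Implicit constants may depend on $H$ and on fixed parameters, but not on $n$ or $G$. A \emph{pattern} is an ordered partition of a subset of $[n]$ into $w$ parts, with a graph on each part. Its \emph{extensions} are the graphs obtained by adding edges between different parts.

\subsection{Random-like Partitions}

We use two known results.

\begin{theorem}[{\cite[Theorems 1 and 2]{ABBM}}]\label{abbm}
There are $\epsilon_0>0$ and a hereditary family $\mathcal T$, with at most $2^{m^{2-\epsilon_0}}$ members on $[m]$ for all large $m$, such that almost every $G\in\cF_n$ can be partitioned into a set of at most $n^{1-\epsilon_0}$ vertices and $w$ sets inducing members of $\mathcal T$.
\end{theorem}

\begin{theorem}[\cite{Hau}]\label{packing}
A family of subsets of $[n]$ which has VC-dimension at most $k$, and whose members pairwise differ in at least $\zeta n$ elements, has size bounded in terms of $k$ and $\zeta$.
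\end{theorem}

A family which shatters a set of size $2^t$ has $t$ members whose Venn diagram has no empty cell. So every large enough family whose members pairwise differ in $\zeta n$ elements has $t$ such members.

\begin{lemma}\label{random}
There is an $\eta\in(0,1/2)$ such that the following holds with $q=n^{1-\eta}$. For every fixed $\zeta>0$, almost every $G\in\cF_n$ has a partition $X_1,\dots,X_w$ with these properties.
\begin{itemize}
\item[(R1)] $|X_i|=\ell+O(q)$ for each $i$.
\item[(R2)] There is a $C=O(1)$ such that if, in each of some of the parts $X_i$, we are given $Cq$ disjoint tuples of a common length $k_i\le h$, then we can choose one tuple in each of these parts so that the adjacencies between the chosen tuples are any that we prescribe.
\item[(R3)] There is a set $B$ of $O(1)$ vertices such that each $v\in X_i$ satisfies $|(N(v)\triangle N(b))\cap X_i|\le\zeta n$ for some $b\in B$.
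\end{itemize}
\end{lemma}

\begin{proof}
We may assume $\zeta<1/(10w)$. Put the small set of Theorem \ref{abbm} into one of the parts. We see that almost every $G$ extends one of $2^{O(n^{2-\epsilon_0})}$ patterns on $[n]$. Take $\eta<\min(\epsilon_0,1)/2$. Since $|\cF_n|\ge2^{E-w}$, we may discard $2^{E-\Omega(q^2)}$ extensions of each pattern. In particular we may assume that all parts have size within $q$ of $\ell$.

Consider a random extension, and fix families as in (R2) with $C=1$. Choose a prime $p\in[q/2,q]$ and index $p$ tuples of each family by $\mathbb Z_p$. For $a,b\in\mathbb Z_p$, select tuple $a+ib$ in $X_i$. Two of these $p^2$ selections share at most one tuple, so they involve disjoint sets of pairs between parts. Hence a given prescription is missed with probability $2^{-\Omega(q^2)}$. There are $2^{O(n\log n)}$ choices of the families, so we may assume (R2). By the Chernoff bound we may also assume that any two sets of size at least $q$ in different parts have edge density between $1/3$ and $2/3$.

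Call two vertices \emph{separated} if their neighbourhoods differ in more than $\zeta n/2$ places in every part. We claim that a set $B$ of pairwise separated vertices has bounded size. If not, we may take $B$ to be homogeneous and of a large constant size. Discard from each part the vertices of $B$, and those whose neighbourhood in $B$ is shared by fewer than $\zeta n/2^{|B|+3}$ vertices of the part. The neighbourhoods of the vertices of $B$ still differ pairwise in $\zeta n/4$ places in each part. Let $r=4^h$. Applying Theorem \ref{packing} once for each part, we get $B'\subseteq B$ of size $h2^{wr}$ such that every subset of $B'$ is the neighbourhood in $B'$ of $\Omega(n)$ vertices of every part.

Index $B'$ by $\{0,1\}^{[w]\times[r]}\times[h]$. In $X_i$ choose $\Omega(n)$ disjoint $r$-tuples whose $j$th entry is adjacent precisely to those vertices of $B'$ with a $1$ in coordinate $(i,j)$. By Ramsey's Theorem, $\Omega(n)$ of these tuples are cliques on the same $h$ positions, or are stable on the same $h$ positions. By the definition of $w$, we can partition $H$ into $w+1$ homogeneous sets, of the kinds found in $X_1,\dots,X_w$ and $B'$. Embed the first $w$ of them using (R2), and the last in $B'$. This gives a copy of $H$ and proves the claim.

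Now take $B$ maximal. Every vertex has a neighbourhood within $\zeta n/2$ of that of some $b\in B$ on some part, and we move it to that part. For given $b$ and $i\ne j$, fewer than $q$ vertices move from $X_j$ to $X_i$ because of $b$. Otherwise their density to the larger of $X_i\cap N(b)$ and $X_i\setminus N(b)$ would lie outside $[1/3,2/3]$. So $O(q)$ vertices move, and the new partition satisfies (R1)--(R3).
\end{proof}

From now on \emph{few} means $O(q)$, and \emph{many} means at least $C'q$ for a sufficiently large constant $C'$. A partition of all but few vertices is \emph{random-like} if it satisfies (R1) and (R2). It remains so when few vertices are moved or deleted.

\begin{observation}\label{close}
Let $X$ be a random-like partition, and let $X'$ be a partition of all but few vertices into $w$ parts. Suppose that every part of $X'$ is $P_4$-free, or that no part of $X'$ contains two disjoint $h$-sets with no edge between them. Then, after reordering, $X$ and $X'$ differ in few vertices.
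\end{observation}

\begin{proof}
Suppose a part of $X'$ has many vertices in each of two parts of $X$. By (R2) it contains two $h$-sets with no edge between them. It also contains a $P_4$, since $P_4$ splits into two edges, into two non-edges, and into an edge and a non-edge. So each part of $X'$ lies in one part of $X$, apart from few vertices.
\end{proof}

\begin{lemma}\label{cost}
There is a $\gamma=\gamma(H)>0$ with the following property. Let an $H$-free graph $G$ have a random-like partition, and let $D$ be a set of at most $h$ vertices. For each of some parts $X_i$ disjoint from $D$, let $\cY_i$ be a family of $m\ge q\log n$ disjoint copies in $X_i$ of a graph $J_i$ on at most $h+1$ vertices. Suppose that $G[D]$ and the $J_i$ cover $H$. Then for some $i$, some choice of adjacencies between $D$ and $J_i$ is realized by fewer than $Cq$ members of $\cY_i$. At most a proportion $2^{-\gamma m}$ of the ways of joining $D$ to these parts have this property.
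\end{lemma}

\begin{proof}
If every choice were realized $Cq$ times, (R2) would give a copy of $H$. For random edges, the members of $\cY_i$ realize a given choice independently, each with probability at least $2^{-h(h+1)}$. Now apply the Chernoff bound.
\end{proof}

\subsection{The Core}

Fix $\delta\in(0,1/(4hw))$. A graph on at most $h+1$ vertices is \emph{abundant} in a part if the part contains $\delta n$ disjoint copies of it. By Ramsey's Theorem, $K_h$ or $S_h$ is abundant in each part of a random-like partition. A nonempty set $D$ of at most $h$ vertices is \emph{dangerous} if it misses some part, and $G[D]$ together with one abundant graph from each part it misses covers $H$.

Choose $\zeta$ small in terms of $\gamma\delta/h$. For each $G$ satisfying Lemma \ref{random}, fix such a partition and a maximal family of disjoint dangerous sets, with union $Z$. We call $G-Z$, with its partition, the \emph{core} of $G$. It has no dangerous set. Also $|Z|=O(q)$: given many disjoint dangerous sets of the same kind, we could apply (R2) to their intersections with the parts, and to the abundant graphs, to find $H$.

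\begin{lemma}\label{core}
Let $\cA$ be a set of partitioned graphs on subsets of $[n]$. For a pattern $P$, let $p(P)$ be the proportion of its extensions which lie in $\cA$. At most $2^{E+O(n)}\sum_Pp(P)$ graphs have their core in $\cA$.
\end{lemma}

\begin{proof}
Fix the pattern $P$ of the core. It determines $Z$; let $z=|Z|$. There are at most $p(P)2^{E-(1-1/w)nz+O(z^2)}$ choices for the core. There are $2^{O(n)}$ choices for the sets $N(b)$ in (R3). There are $2^{O(zq)}$ choices for the edges within $Z$, the parts containing its vertices, its division into dangerous sets, and the abundant graphs which make them dangerous.

By (R3), each vertex of $Z$ can be joined to its own part in at most $2^{\gamma\delta n/(4h)}$ ways. The core contains $\delta n/2$ disjoint copies of each of the abundant graphs, and we fix such families as a function of $P$. By Lemma \ref{cost}, the edges from a dangerous set $D$ to the rest of the core, other than those already chosen, can be chosen in at most
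\[
2^{|D|((1-1/w)n+O(q))-\gamma\delta n/2}
\]
ways. There are at least $z/h$ such sets, so the product of all these bounds is at most $p(P)2^{E+O(n)}$.
\end{proof}

\section{The Proof of Theorem \ref{strong}}\label{proof}

We return to the graphs $H$ of Section \ref{taxonomy}. Choose $\epsilon$ small in terms of $H$, then $\sigma$ small in terms of $\epsilon$ and $\eta$, and then $\delta$ small in terms of $\sigma$. Constants in $O(\delta)$ depend only on $H$. Put $\mu=n^{1-\eta/2}$.

Let $W_1,\dots,W_w$ be the parts of the core, and let $G_i=G[W_i]$. By Corollary \ref{context}, each $G_i$ is $P_4$-free. We first show that the core typically has one of two structures. We then use this structure to put the remaining vertices back.

\subsection{Counting $P_4$-free Graphs}

A $P_4$-free graph $F$ has a unique \emph{cotree} \cite{CLS}. This is a rooted tree whose leaves are the vertices of $F$. Its internal nodes have at least two children and are labelled $0$ and $1$ alternately along each branch. Two vertices are adjacent precisely if their lowest common ancestor has label $1$.

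We use two standard facts. A module of $F$ with at least two vertices consists of the leaves below some of the children of one node. Deleting a vertex merges at most two internal nodes, and increases the number of children of no other node.

Writing $k_t$ for the number of children of an internal node $t$, we define the \emph{exponent} of $F$ to be
\[
x(F)=1-\frac{\sum_tk_t\log k_t}{\ell\log n}.
\]
Since $k\log k\ge k\log n-n$, a complete multipartite graph with $a$ co-components, the largest of size $s$, satisfies
\begin{equation}\label{multi}
x(F)\le1-\max(a,s)/\ell+o(1).
\end{equation}
We call $F$ \emph{rich} if, after any deletion of at most $\mu$ vertices, every node of its cotree has at most $\epsilon\ell$ children. A vertex $u$ is \emph{tame} on a set $W$ if $G[W\cup\{u\}]$ can be made $P_4$-free by deleting few vertices of $W$.

\begin{lemma}\label{cograph}
Let $F$ be $P_4$-free, with at most $n$ vertices.
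\begin{itemize}
\item[(a)] There are at most $2^{O(m)}m!$ graphs on $[m]$ with no $P_4$. There are at most $2^{O(n)}n^{y\ell}$ patterns with $P_4$-free parts whose exponents sum to at most $y$.
\item[(b)] For any $U\subseteq V(F)$, the vertices outside $U$ have at most $4|U|+1$ distinct neighbourhoods in $U$.
\item[(c)] Suppose that, after any deletion of few vertices, every node of the cotree of $F$ has at most $\Delta$ children. Then a vertex tame on $V(F)$ has at most $2^{\Delta+O(q\log n)}$ possible neighbourhoods there.
\item[(d)] If $x(F)\ge1-w\sigma$ then $F$ is rich.
\end{itemize}
\end{lemma}

\begin{proof}
(a) There are $2^{O(m)}m!$ cotrees on $[m]$ in which the children of each node are ordered. Each graph gives rise to $\prod_tk_t!\ge2^{-O(m)}\prod_tk_t^{k_t}$ of them.

(b) Let $U$ be nonempty and $v\notin U$. Let $t$ be the lowest ancestor of $v$ with a descendant in $U$, and let $U_t$ be the set of such descendants. Then $v$ is adjacent to all or none of $U_t$, and agrees with $U_t$ on the rest of $U$. The sets $U_t$ form a laminar family, so there are fewer than $2|U|$ of them.

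(c) There are $2^{O(q\log n)}$ choices for the deleted set $Y$ and the neighbours of the new vertex $u$ in $Y$. In the cotree of $F-Y+u$, the other leaves below the parent of $u$ form a module of $F-Y$. This module and the label of the parent determine the remaining neighbours of $u$. There are at most $2n2^\Delta$ modules.

(d) The nodes with more than $n^{\eta/4}$ children have at most $4w\sigma\ell/\eta$ children in total. After $\mu$ deletions each node is a merger of at most $\mu+1$ original nodes. So it has at most $4w\sigma\ell/\eta+(\mu+1)n^{\eta/4}\le\epsilon\ell$ children.
\end{proof}

By Lemmas \ref{lower}, \ref{core} and \ref{cograph}(a), the core of almost every $G$ satisfies
\begin{equation}\label{sum}
\sum_ix(G_i)\ge\beta-\delta.
\end{equation}

\subsection{Using Two Parts which are Close to Cliques}

A part is a \emph{near-clique} if it has a clique containing all but at most $6\delta n$ of its vertices. A graph with no $P_3$ and no $\coP$ is homogeneous. So a part in which none of $P_3$, $\coP$ and $S_h$ is abundant is a near-clique.

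\begin{lemma}\label{two}
Let $H$ be linked. Only $o(|\cF_n|)$ graphs have a core in which every part is a near-clique and two parts have exponent at least $\sigma$.
\end{lemma}

\begin{proof}
Fix the pattern of such a core, with $x(G_1),x(G_2)\ge\sigma$. There are $n^{O(n)}$ such patterns. The core has no copy of $H_6$ in $W_1\cup W_2$, since this would be a copy of $H$ or a dangerous set. By Lemma \ref{core}, it suffices to show that a random extension has no such copy with probability at most $2^{-n^{1+\sigma/3}}$.

Let $K$ be the large clique of $G_1$, and let $U=W_1\setminus K$. Divide $K$ into classes according to neighbourhoods in $U$. The vertices of a class have the same parent in the cotree, so $\sum_A|A|\log|A|\le(1-\sigma)\ell\log n$, where the sum is over the classes. Hence at most $(1-\sigma/2)\ell$ vertices lie in classes larger than $n^{1-\sigma/2}$. By Lemma \ref{cograph}(b), at most $24\delta n+1$ classes are singletons. So at least $\sigma\ell/4$ vertices lie in classes whose size is between $2$ and $n^{1-\sigma/2}$. Grouping these sizes dyadically, we find an integer $s_1$ in this range such that at least $n/(s_1\log^2n)$ classes have size at least $s_1$.

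A \emph{switch} consists of a vertex $v\in U$, called its centre, together with $s_1$ neighbours and $s_1$ non-neighbours of $v$ in $K$. We choose disjoint switches greedily, using two of these classes for each. Suppose $j$ have been chosen and more than $4j+1$ of the classes are unused. By Lemma \ref{cograph}(b), two unused classes agree on the $j$ centres. Some other vertex of $U$ distinguishes them, and this gives a new switch. We obtain $m_1\ge n/(10s_1\log^2n)$ disjoint switches in $G_1$. In the same way we obtain $s_2$ and $m_2$ for $G_2$. We may assume $s_1\le s_2$.

Take one switch in each of the two parts, with centres $v$ and $v'$, and reveal whether $vv'$ is an edge. Deleting either the edge $12$ or the non-edge $14$ from $H_6$ leaves a graph with a perfect matching. So in both cases $H_6$ splits into a pair which can be mapped to $v,v'$ and two edges $f,f'$. The first switch contains $\lfloor s_1/2\rfloor$ disjoint edges which are joined to $v$ as $f$ should be. The second contains as many which are joined to $v'$ as $f'$ should be. Pair these edges up. Each pair completes a copy of $H_6$ with probability $2^{-8}$, independently.

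Different pairs of switches involve disjoint sets of pairs between $W_1$ and $W_2$. So the probability that no copy appears is at most
\[
2^{-\Omega(m_1s_1m_2)}\le2^{-\Omega(n^{1+\sigma/2}/\log^4n)}.\qedhere
\]
\end{proof}

\subsection{Finding the Structure of the Core}

We first record two facts. Suppose $F$ is a complete multipartite graph on $(1+o(1))\ell$ vertices, with at most $(1-\wt(K_{1,k})+\epsilon)\ell$ co-components, each of size at most $\epsilon\ell$. Then
\begin{equation}\label{stars}
\text{$F$ contains $\ell/(2h^2)$ disjoint copies of $K_{1,k}$.}
\end{equation}
Indeed, if there are $a$ co-components, we can remove a copy whenever more than $(k-1)a+\epsilon\ell$ vertices remain.

\begin{claim}\label{gadget}
Suppose $H$ is linked, $\beta=1$, and $G_1$ is rich. Then $G_1$ contains $\lfloor\mu/3\rfloor$ disjoint copies of a graph $J\in\{\coP,K_{1,h}\}$ such that both $\pad{J,P_3}$ and $\pad{J,\coP}$ cover $H$.
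\end{claim}

\begin{proof}
By Claim \ref{linked}(b) we can take $J=\coP$ if there are enough copies of it. Otherwise, deleting at most $\mu$ vertices leaves a complete multipartite graph. As $G_1$ is rich, (\ref{stars}) applies to this graph with $k=h$, and we take $J=K_{1,h}$. Then $\pad{J,\coP}$ covers $H$ by Claim \ref{linked}(b), and $\pad{J,P_3}$ does since its weight exceeds $\beta$.
\end{proof}

\begin{lemma}\label{types}
For almost every $G$, after deleting few further vertices from the core and reordering its parts, one of the following holds.
\begin{itemize}
\item[(I)] $H$ is linked, $\beta=1$, $G_1$ is rich, and $G_2,\dots,G_w$ are cliques.
\item[(II)] There is an optimal profile $(R_1,\dots,R_w)$ such that each $G_i$ is in the class of $R_i$. If $R_i\ne S_h$, then $G_i$ has at most $(1-\wt(R_i)+\epsilon)\ell$ co-components, each of size at most $\epsilon\ell$. If $H$ is linked, then at least two of the $R_i$ differ from $K_2$.
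\end{itemize}
\end{lemma}

\begin{proof}
We may assume that (\ref{sum}) holds, and that the core is not one of those counted in Lemma \ref{two}.

Suppose first that every $G_i$ is complete multipartite. If a co-component of $G_i$ contains all but at most $(h+1)\delta n$ of its vertices, put $R_i=S_h$. Otherwise $K_2$ is abundant in $G_i$, and we let $R_i=K_{1,k}$ for the largest $k\le h$ such that this star is abundant. If $k<h$, then deleting a maximal family of disjoint copies of $K_{1,k+1}$ leaves a graph which is not stable, so its co-components have size at most $k$. In all cases $R_i$ is abundant in $G_i$, and (\ref{multi}) gives $x(G_i)\le\wt(R_i)+O(\delta)$.

The core has no dangerous set, so $(R_1,\dots,R_w)$ is a profile. By (\ref{sum}) it is optimal, and $x(G_i)\ge\wt(R_i)-O(\delta)$ for all $i$. Replacing an entry $K_{1,k}$ with $k<h$ by $K_{1,k+1}$, or an entry $S_h$ by $K_{1,h}$, increases the weight. So it yields a sequence which covers $H$, and hence $G_i$ has no copy of the new entry. This shows that $G_i$ is in the class of $R_i$. The bounds on its co-components follow from this and (\ref{multi}).

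Thus (II) holds, unless $H$ is linked and at most one entry differs from $K_2$. In that case the profile is $\pad{K_{1,h}}$, because $\beta\ge1$, and (I) holds by Lemma \ref{cograph}(d).

Now suppose that $G_1$ contains a $\coP$. By Corollary \ref{context}, $H$ is linked and $S_h$ is abundant in no other part. By Claim \ref{linked}(b), neither is $P_3$ or $\coP$. So the other parts are near-cliques.

If $G_1$ is also a near-clique, then at most one part has exponent at least $\sigma$, by Lemma \ref{two}. If it is not, then $P_3$, $\coP$ or $S_3$ is abundant in $G_1$. By Claim \ref{linked}(b) the other parts then contain no $\coP$. So they are complete multipartite near-cliques, and have exponent $O(\delta)<\sigma$ by (\ref{multi}).

In both cases (\ref{sum}) shows that $\beta=1$, and that one part has exponent at least $1-w\sigma$ while the others are near-cliques. Rename this part $G_1$. It is rich by Lemma \ref{cograph}(d). By Claim \ref{gadget} and (R2), each other part contains only few disjoint copies of $P_3$ and $\coP$. Deleting a maximal family of them leaves cliques.
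\end{proof}

\subsection{Placing the Exceptional Vertices}

Let $W_1,\dots,W_w$ now be the parts given by Lemma \ref{types}, and let $Z$ be the set of the few remaining vertices. We say that a vertex $u$ \emph{fits} $W_i$ in the following circumstances.
\begin{itemize}
\item In case (I), $u$ fits $W_1$ if it is tame on $W_1$. It fits $W_i$ for $i\ge2$ if it has few neighbours or few non-neighbours in $W_i$.
\item In case (II), $u$ fits $W_i$ if it has at most $3\epsilon\ell$ neighbours or at most $3\epsilon\ell$ non-neighbours in $W_i$.
\end{itemize}
Every vertex of $W_i$ fits $W_i$. A vertex which fits no part is \emph{stray}.

\begin{lemma}\label{stray}
If there is a stray vertex $u$, then (II) holds, $\beta>1$, no $R_i$ is $S_h$, and $u$ is tame on every part.
\end{lemma}

\begin{proof}
Say that $u$ is \emph{flexible} on $W_j$ for a graph $R\in\{K_2,S_h\}$ if $W_j$ contains many disjoint copies of $R$ with any prescribed adjacency to $u$. We use the following consequence of (R2). Suppose that $u$ is flexible on each part other than $W_i$, and forms a copy of some graph $J$ with each of many disjoint subsets of $W_i$. Then $J$ and the graphs for which $u$ is flexible do not cover $H$.

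In case (I), $u$ is flexible for $K_2$ on $W_2,\dots,W_w$. As $\pad{P_4}$ covers $H$, only few disjoint triples of $W_1$ form a $P_4$ with $u$. So $u$ is tame on $W_1$, a contradiction.

In case (II), $u$ is flexible on $W_j$ for $S_h$ if $R_j=S_h$. Otherwise it is flexible for $K_2$, since the co-components have size at most $\epsilon\ell$. Either way, $u$ forms a $\coP$ with many disjoint pairs in each part. By Corollary \ref{context}, $H$ is linked and no $R_j$ is $S_h$. As $\pad{P_4}$ covers $H$, the vertex $u$ is tame on every part.

It remains to exclude $\beta=1$. In that case at least two entries of the profile have weight at least $1/2$, so it is $\pad{P_3,P_3}$. Let $i\in\{1,2\}$. The co-matching $G_i$ has at most $(1/2+\epsilon)\ell$ co-components, so at most $2\epsilon\ell+O(q)$ of them are singletons. Hence $\Omega(n)$ non-edges of $G_i$ contain a non-neighbour of $u$. A non-edge containing exactly one neighbour of $u$ forms a $P_4$ with $u$ and any further non-neighbour of $u$ in $W_i$. As $u$ is tame, there are few of these. So $\Omega(n)$ non-edges of $G_i$ contain no neighbour of $u$.

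In $G_1$, we can extend $\Omega(n)$ of these non-edges to disjoint copies of $P_3$ whose middle vertices have any prescribed adjacency to $u$. Claim \ref{special} and (R2) now give a copy of $H$.
\end{proof}

\subsection{Completing the Proof}

Add each vertex of $Z$ which is not stray to a part that it fits, and call the new parts $X_1,\dots,X_w$. This partition is random-like. We define \emph{bad} sets, each of size at most $h$, as follows.
\begin{itemize}
\item In case (I), $D\subseteq X_1$ is bad if $\pad{G[D]}$ covers $H$. For $i\ge2$, a set $D\subseteq X_i$ is bad if it induces $P_3$ or $\coP$.
\item In case (II), $D\subseteq X_i$ is bad if $G[D]$ and the shapes $R_j$ with $j\ne i$ cover $H$.
\end{itemize}
Let $Z'$ consist of the stray vertices and the members of a maximal family of disjoint bad sets. By (R2), (\ref{stars}) and Claim \ref{gadget}, $Z'$ has few vertices.

We check that the sets $X_i\setminus Z'$ form a partition of $G-Z'$ as in Theorem \ref{strong}. In case (I), the parts other than the first are homogeneous, and hence are cliques. The first has no bad set, so it is $P_4$-free and the partition is witnessing.

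In case (II), every $\coP$ within a part is bad. If $H$ is not linked, or another part has shape $S_h$, this follows from Corollary \ref{context}. Otherwise the shape of another part contains $P_3$, and it follows from Claim \ref{linked}(b). So the parts are complete multipartite. The optimality of the profile now shows, as in Lemma \ref{types}, that the $i$th part is in the class of $R_i$.

It therefore suffices to show that $Z'$ is nonempty for only $o(|\cF_n|)$ graphs. Fix $Z'$, with $z=|Z'|\ge1$, and let $G'=G-Z'$.

We can add the vertices of $Z'$ to the last part of $G'$ so that the partition stays witnessing. We make them isolated in that part if it has shape $S_h$, and adjacent to all of it otherwise. Their edges to the other parts are arbitrary. So each possible $G'$ extends to $2^{(1-1/w)nz-O(qz)}$ members of $\cF_n$, and the number of choices for $G'$ is at most
\begin{equation}\label{inject}
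|\cF_n|\,2^{-(1-1/w)nz+O(qz)}.
\end{equation}

Given $G'$, Observation \ref{close} leaves $2^{O(q\log n)}$ choices for its partition. There are $2^{O(zq\log n)}$ choices for $Z$, the case and profile, the division of $Z'$ into bad sets and stray vertices, the parts containing the bad sets, and the edges from $Z'$ to $Z\cup Z'$.

It remains to join $Z'$ to the sets $W_i'=W_i\setminus Z'$. We show that for each bad set or stray vertex $D$, the number of ways is at most
\begin{equation}\label{save}
2^{|D|(1-1/w)n-\Omega(\mu)}.
\end{equation}
Whenever we use Lemma \ref{cost}, we fix the families $\cY_j$ in $W_j'$ as a function of the data already chosen.
\begin{itemize}
\item Let $D\subseteq X_1$ in case (I). As $G_1$ is rich, Lemma \ref{cograph}(c) gives $2^{\epsilon\ell+O(q\log n)}$ ways to join each vertex of $D$ to $W_1'$. Lemma \ref{cost} applies with $\ell/3$ disjoint edges in each other part. As $\epsilon$ is small in terms of $H$, we get (\ref{save}).
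\item Let $D\subseteq X_i$ with $i\ge2$ in case (I). There are $2^{O(q\log n)}$ ways to join $D$ to $W_i'$. By Claim \ref{gadget}, Lemma \ref{cost} applies with $m=\mu/4$.
\item Let $D\subseteq X_i$ in case (II). There are at most $2^{\sqrt\epsilon\,n}$ ways to join each vertex of $D$ to $W_i'$. By (\ref{stars}), Lemma \ref{cost} applies with $\ell/(3h^2)$ disjoint copies of each $R_j$.
\item Let $D$ be a stray vertex. By Lemmas \ref{stray} and \ref{cograph}(c), it has at most $2^{(w-\beta+w\epsilon)\ell+O(q\log n)}$ possible neighbourhoods. A sum of weights which exceeds $1$ is at least $7/6$, and $(1-1/w)n=(w-1)\ell$. So (\ref{save}) holds.
\end{itemize}
There are at least $z/h$ sets $D$, and $q\log n=o(\mu)$. Multiplying (\ref{inject}) by the bounds (\ref{save}) and summing over $Z'$, we count at most
\[
|\cF_n|\sum_{z\ge1}n^z\,2^{O(zq\log n)-\Omega(z\mu)}=o(|\cF_n|)
\]
graphs. This proves Theorem \ref{strong}, and with it Theorems \ref{main} and \ref{table}. \qed

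\section{Graphs of Smaller Girth}\label{small}

\subsection{A Path with One Chord}

\begin{proof}[Proof of Theorem \ref{chord}]
The graph $H$ is triangle-free and has a perfect matching. It is covered by the stable set $\{3,6,9,12\}$ and $k-2$ edges. By Observation \ref{recolour}, $w=k-1$, and every family $\cG_i$ of a certifying partition contains all cliques.

We first count the graphs with a certifying partition. The sets
\[
\{1,2,3,4\},\ \{5,6,7,8\},\ \{5,6,9,10\},\ \{5,6,7,10\},\ \{5,8,9,12\},\ \{3,6,9,12\}
\]
induce the six spanning subgraphs of $C_4$, and deleting any one of these sets leaves a graph with a perfect matching. So no part contains two disjoint non-edges. Hence the non-edges of each part form a star or a triangle.

The path $5,\dots,10$ splits into copies of any two graphs from $\{P_3,\coP\}$, equal or not. So all parts but at most one are homogeneous. A part $X_i$ can be filled in at most $n^{O(1)}2^{|X_i|}$ ways, and $|X_i|-\frac12(|X_i|-\ell)^2\le\ell+1$. Therefore at most $n^{O(1)}w^n2^{E+\ell}$ graphs have a certifying partition.

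We now construct more $H$-free graphs than this. At least $w^nn^{-O(1)}$ partitions of $[n-2]$ into $w$ parts have sizes differing by at most one. Fix one, make its parts cliques, and choose the other edges at random. With probability $1-o(1)$, any two neighbourhoods differ in $(1-1/w+o(1))n/2$ places if the two vertices share a part, and in $(1+o(1))n/2$ places otherwise. The graph then determines the partition up to order. So at least $n^{-O(1)}w^n2^{E-2n+2\ell}$ graphs on $[n-2]$ have such a partition into cliques $X_1,\dots,X_w$.

Add two non-adjacent vertices $u$ and $v$, subject only to the condition that each vertex of $X_1\cup X_2$ is adjacent to at least one of them. This can be done in $\Omega(4^n(3/4)^{2\ell})$ ways. A copy of $H$ has $2w+2$ vertices and no triangle, so it would consist of $u$, $v$ and an edge from each $X_i$. The edges in $X_1$ and $X_2$ would each lie on a path of length three from $u$ to $v$, which gives a $6$-cycle. But $H$ has none. Hence $|\cF_n|\ge n^{-O(1)}w^n2^E(9/4)^\ell$, and the theorem follows.
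\end{proof}

\subsection{Polynomially Many Exceptional Vertices}

We now prove Theorem \ref{poly}. Let $\mathcal B$ be the set of bipartite graphs, up to isomorphism, with two sides of size $15$, in which each side has a vertex adjacent to the whole of the other side. Let $\Gamma$ consist of a clique divided into four sets of size $30$, and a stable set of four \emph{tips}. The neighbourhoods of the tips are these four sets. Let $H$ be the disjoint union of the complements of the graphs in $\mathcal B$ and of $40$ copies of $\Gamma$. We call these summands \emph{blocks}.

The least number of cliques covering $H$ is $2|\mathcal B|+160$, and the partition into this many cliques is unique. Its members, which we call \emph{cells}, are the sides of the graphs in $\mathcal B$ and the closed neighbourhoods of the tips. Each cell has a vertex with no neighbour in any other cell.

The graph $H$ is covered by the stable set of all tips and $2|\mathcal B|+40$ cliques. It is also covered by $120$ stable sets. Hence every sequence of $2|\mathcal B|+159$ graphs from $\{K_h,S_h\}$ which includes $S_h$ covers $H$. In particular $w=2|\mathcal B|+159$.

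Call a graph \emph{dense} if every non-edge has an end with at most $14$ non-neighbours.

\begin{claim}\label{dense}
The sequence $(S_2,S_2,K_h,\dots,K_h)$ of length $w$ covers $H$. If the sequence $(F,K_h,\dots,K_h)$ of length $w$ does not cover $H$, then $F$ is dense.
\end{claim}

\begin{proof}
A copy of $\Gamma$ has four cells, but is covered by $(S_2,S_2,K_h)$ and by $(S_3,K_h,K_h)$. This proves the first statement, and shows that $\overline F$ is triangle-free. If two adjacent vertices of $\overline F$ had degree at least $15$, then together with $14$ further neighbours of each they would induce a member of $\mathcal B$. So $F$ would contain a block with two cells, and the sequence would cover $H$.
\end{proof}

\begin{lemma}\label{centres}
We have $|\cF_n|\ge2^{E-O(n)}n^{15\ell}$.
\end{lemma}

\begin{proof}
Fix a partition $X_1,\dots,X_w$ of $[n]$ whose sizes differ by at most one. For $i\le3$ choose $U_i\subseteq X_i$ of size $\lfloor\sqrt n\rfloor$. Make $U=U_1\cup U_2\cup U_3$ a clique, and make each $L_i=X_i\setminus U$ a clique.

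For $i\le3$, give each vertex of $L_i$ exactly $10$ non-neighbours in $U_i$, in such a way that no three vertices of $U_i$ have $15$ common non-neighbours in $L_i$. For a random choice, the expected number of violations is $O(n^{3/2}n^{15}n^{-45/2})=o(1)$. So there are $2^{-O(n)}n^{15\ell}$ choices in all. The remaining $E-O(n)$ pairs are chosen freely.

Suppose the resulting graph contains a copy of $H$. The $w+1$ cliques $U,L_1,\dots,L_w$ divide it into its cells. Let $Q$ be the cell in $U$, and $Q_i$ the cell in $L_i$. Some vertex of $Q_i$ has no neighbour in $Q$, so $|Q\cap U_i|\le10$ for $i\le3$. If $Q_i$ and $Q$ are in different blocks, there are no edges between them, so $|Q\cap U_i|\le2$. Thus $|Q|\le14$ if its block has two cells, and $|Q|\le30$ in any case. But cells have $15$ vertices in blocks of the first kind, and $31$ in copies of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
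Let $c=1/(15w)$, and let $W_1,\dots,W_w$ be the parts of the core of $G$, as defined in Section \ref{approx}. The core has no dangerous set, so $S_h$ is abundant in no part. Hence $K_h$ is abundant in every part, and by Claim \ref{dense} every part is dense.

A dense graph is determined by its vertices with at most $14$ non-neighbours, together with their non-neighbours. So there are at most $2^{O(n)}n^{14\ell}$ choices for each part. If a part does not contain $2n^c$ disjoint non-edges, then some set of at most $4n^c$ vertices meets all its non-edges, and there are only $2^{O(n)}n^{14c\ell}$ choices. Since $14+14cw<15$, Lemmas \ref{core} and \ref{centres} show that for almost every $G$, two parts each contain $2n^c$ disjoint non-edges. Let them be $W_1$ and $W_2$.

Call a vertex of the core \emph{movable} if it has at most $\ell/4$ non-neighbours in some part other than its own. A random extension of a pattern has $\log^2n$ movable vertices with probability $2^{-\Omega(n\log^2n)}$, and there are $n^{O(n)}$ patterns with dense parts. By Lemma \ref{core}, almost every $G$ has fewer than $\log^2n$ movable vertices.

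Now suppose that $|Y|\le n^c$ and that $G-Y$ has a certifying partition $X_1,\dots,X_w$. None of its families contains $S_h$, so all of them contain $K_h$. By Claim \ref{dense}, every $G[X_i]$ is dense, and at most one is not a clique.

By Observation \ref{close} we may assume that $X_i$ and $W_i$ differ in few vertices. A dense graph on at most $n$ vertices has at most $14n$ non-edges, so only $O(1)$ of its vertices have more than $\ell/8$ non-neighbours. It follows that, with $O(1)$ exceptions, each vertex of $W_i\cap X_j$ with $i\ne j$ is movable. So $X_i$ contains all but $n^c+O(\log^2n)$ vertices of $W_i$. Then both $X_1$ and $X_2$ contain a non-edge, a contradiction.
\end{proof}

\end{document}
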